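# Critical Width and Transition Temperature of Ising Nanotubes and Nanostrips of Arbitrary Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of $D\times L$ Ising nanotubes and nanostrips have suggested a critical width $D^*\simeq6$ above which $T_C>0$. No constant width has this property. We determine the true threshold by letting the width $D(x)$ vary along the sample. At every temperature below the critical point of the plane, and with no regularity assumption on $D$, a strip is ordered if and only if $\sum_x e^{-\tau(T)D(x)}<\infty$, where $\tau$ is Onsager's surface tension. This gives $T_C$ in closed form and decides whether there is order at $T_C$ itself. A second criterion covers strips with two arbitrary walls. A tube of nondecreasing circumference is ordered if and only if $\sum_xD(x)^{-1/2}e^{-\tau D(x)}<\infty$. For nondecreasing profiles we also obtain the magnetization up to a bounded factor. It can jump at $T_C$, vanish with an essential singularity, or vanish with any prescribed exponent $\beta>0$.

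## 1. Introduction

Ising ferromagnets whose shape lies between one and two dimensions have been treated by transfer matrices [1–4], finite size scaling [5,6] and simulation [7,8]. García, Martínez and Gonzalo [7] located crossings of Binder cumulants in tubes and strips of width $D$ and length up to 5000. They reported a transition temperature which is zero up to $D^*\simeq6$, is positive beyond it, and obeys

$$1-T_C(D)/T_2\propto D^{-1},\qquad T_2=2/\ln(1+\sqrt2).\tag{1}$$

They also found effective exponents between those of the chain and those of the plane.

For constant $D$ these temperatures cannot be thermodynamic transitions, since the transfer matrix is finite and positive. Domain walls destroy the order on a length exponentially large in $D$ [5,6,8]. A true transition needs a width that grows along the sample. Grimmett [9] found the percolation threshold of the wedge $D(x)=a\ln x$. Chayes and Chayes [10] showed that Ising magnets on logarithmic wedges order at a positive temperature. For Bernoulli percolation with $D(x)=a\ln x+b\ln\ln x$, Damron and Lam [11] proved that the transition is discontinuous exactly when $b>a$. The logarithmic scale is therefore known, and for the regular wedge our value of $T_C$ is the Ising counterpart of Grimmett's formula.

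Here we decide which strips order, for every shape of the walls and every $T<T_2$, including $T=T_C$. We also treat tubes and find the singularity of the magnetization. To our knowledge, the criteria for arbitrary shapes, the Ising results at $T_C$ and the exponents are new.

It is easy to anticipate the answer. A domain wall across column $x$ has weight of order $e^{-\tau D(x)}$, so order should survive when these weights are summable. The difficulty is that the walls are not independent, and that a rough boundary can shield one constriction behind another. Proposition 6 shows that all such effects change the free energy by at most a constant factor.

## 2. Results

We put $J=k_B=1$ and $K=1/T$, and define $K^*$ by $e^{-2K^*}=\tanh K$. Unless stated otherwise $T<T_2$, so that

$$\tau=2(K-K^*)=2K+\ln\tanh K>0.$$

The positive constants $c,C$ depend only on $T$, and can be chosen uniformly on compact subsets of $(0,T_2)$, unless other dependence is indicated.

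A *strip* consists of columns $x=0,1,2,\dots$ of the square lattice, with nearest neighbour bonds and free boundaries. Column $x$ is a finite interval $p(x)\le y\le q(x)$, and consecutive intervals intersect. The strip *of profile $D$* has $p=1$ and $q=D\ge1$. The *tube* of profile $D\ge3$ has one more bond in each column, joining $(x,D(x))$ to $(x,1)$. Constant profiles give the systems of [7].

In the segment $i\le x\le j$, make each end column rigid, so that it acts as one spin. Let $W(i,j)$ be the correlation of these two spins, and put

$$F(i,j)=-\ln W(i,j),\qquad m=\lim_{L\to\infty}W(0,L).$$

The limit exists by Griffiths' inequalities, and is the spontaneous magnetization of the first column. We call the system *ordered* if $m>0$. Making that column rigid changes its magnetization by a bounded factor, by finite energy of the random cluster measure. Order is thus equivalent to non-uniqueness of the Gibbs state. Since $m$ is nonincreasing in $T$, it defines a transition temperature $T_C$.

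We study (i) the condition for order and (ii) the behaviour of $m$ near $T_C$. The statements come first, and the proofs follow.

**Theorem 1.** *For a strip of arbitrary profile and every $L\ge1$,*

$$c\sum_{x=0}^{L}e^{-\tau D(x)}-C\le F(0,L)\le C\sum_{x=0}^{L}e^{-\tau D(x)}.\tag{2}$$

*Hence the strip is ordered if and only if $\sum_xe^{-\tau D(x)}<\infty$. Let*

$$\alpha=\inf\Big\{s>0:\sum_xe^{-sD(x)}<\infty\Big\}\in[0,\infty].$$

*Then $T_C=0$ if $\alpha=\infty$. Otherwise $\tau(T_C)=\alpha$, that is,*

$$T_C=\frac{2}{\ln\left[\tfrac12\left(1+e^\alpha+\sqrt{1+6e^\alpha+e^{2\alpha}}\right)\right]}.\tag{3}$$

*The tube of the same profile has the same $T_C$ if $\alpha>0$, and is ordered at all $T<T_2$ if $\alpha=0$.*

Every bounded profile has $\alpha=\infty$. For $D\sim a\ln x$ we have $\alpha=1/a$, and $1-T_C/T_2\sim T_2/(4a)$ as $a\to\infty$. This is an exact form of the shift law (1), with $a$ in place of $D$.

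To describe two arbitrary walls, label each face of the lattice by its lower left corner. The upper and lower walls are the following sets of faces with $x\ge0$:

$$A=\{y\ge\min(q(x),q(x+1))\},\qquad B=\{y<\max(p(x),p(x+1))\}.$$

Let $G$ be the two-point function of the infinite square lattice at coupling $K^*$, which is in the high temperature phase.

**Theorem 2.** *An arbitrary strip is ordered if and only if $\sum_{u\in A,\,v\in B}G(u-v)<\infty$.*

The test is explicit, because $G(u)$ is comparable to $|u|^{-1/2}e^{-\|u\|_T}$ for $u\ne0$, where the norm $\|\cdot\|_T$ is the directional surface tension [12].

Next, let $\Delta_n=\lim_{L\to\infty}F(0,L)/L$ for constant width $n$. This is the gap of the transfer matrix. The exact solutions [1–5] give, as recalled below,

$$\Delta_n=\omega\,n^{-\kappa}e^{-\tau n}\,(1+O(1/n)),\tag{4}$$

with $\kappa=0$ and $\omega=2\sinh2K^*\sinh\tau$ for strips, and $\kappa=\frac12$ and $\omega=\sqrt{(2/\pi)\sinh\tau}$ for tubes. A *plateau* is a maximal interval of columns on which $D$ is constant.

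**Theorem 3.** *For a strip or tube of arbitrary profile,*

$$\Big|F(0,L)-\sum_{x<L}\Delta_{D(x)}\Big|\le C\sum_Pe^{-\tau D(P)/5},\tag{5}$$

*where $P$ runs over the plateaus in $[0,L]$. If $D$ is nondecreasing, the right side is bounded uniformly in $L$ and $D$. In particular, a nondecreasing tube is ordered if and only if $\sum_xD(x)^{-1/2}e^{-\tau D(x)}<\infty$.*

**Corollary 4.** *Fix $\alpha,\rho>0$ and a real $\theta$. Take the nondecreasing profile with $\lceil\rho\,n^{\kappa-\theta}e^{\alpha n}\rceil$ columns of width $n$, for each $n\ge3$. Put $\rho_C=\rho\,\omega(T_C)$. As $T\uparrow T_C$:*

- *(a) if $\theta>1$, then $m(T_C)>0$, so the magnetization jumps;*
- *(b) if $\theta=1$, then $m$ is comparable to $(T_C-T)^\beta$, with $\beta=\rho_C$;*
- *(c) if $\theta<1$, then $-\ln m\sim\rho_C\,\Gamma(1-\theta)\,(\tau-\alpha)^{\theta-1}$.*

*If $\theta=0$ and $T=T_C$, the magnetization of the first column in a uniform field $h\downarrow0$ is $h^{1/\delta+o(1)}$, with $1/\delta=\min(1,\rho_C/\alpha)$.*

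These profiles have $D(x)=a\ln x+b\ln\ln x+O(1)$, with $a=1/\alpha$ and $b=(\theta-\kappa)a$. Table 1 shows the resulting classification.

**Table 1.** Type of transition for the profiles of Corollary 4.

| | essential singularity | power law | jump |
|---|---|---|---|
| nanostrips | $b<a$ | $b=a$ | $b>a$ |
| nanotubes | $b<a/2$ | $b=a/2$ | $b>a/2$ |

**Known inequalities.** We use the Griffiths and FKG inequalities [13]. We also use the following result of Ding, Song and Sun [14, Corollary 1.3]. In a finite ferromagnet with arbitrary real fields $h$,

$$0\le\langle s_u;s_v\rangle_h\le\langle s_us_v\rangle_0,\tag{6}$$

where the semicolon denotes covariance and the lower bound is FKG.

The axial decay rate of $G$ is $\tau$ [1]. Griffiths' inequality and the monotonicity of [15] then give $G(u)\le e^{-\tau\|u\|_\infty}$. Thus $\chi=\sum_uG(u)$ and $\mu=\sum_uG(u)^{1/2}$ are finite. The row sum $g(n)=\sum_kG(k,n)$ also has decay rate $\tau$. On $n\ge0$ it is submultiplicative by Simon's inequality [16], and log-convex by reflection positivity. Therefore

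$$e^{-\tau|n|}\le g(n)\le g(0)\,e^{-\tau|n|}.\tag{7}$$

We write $G_V$ for the zero field two-point function of a graph $V$. It is taken to be zero if either argument is outside $V$. The next lemma consists of standard random current manipulations [17,18].

**Lemma 5.** *In a finite ferromagnet $V$, let $u\ne v$. For every $S\subset V$ and all fields $h_w\ge0$,*

$$G_V(u,v)-G_{V\setminus S}(u,v)\le\sum_{w\in S}G_V(u,w)G_V(w,v),\tag{8}$$

$$\langle s_u;s_v\rangle_h\ge G_V(u,v)-\sum_wG_V(u,w)\,\langle s_w\rangle_h^2\,G_V(w,v).\tag{9}$$

*Proof.* Inequality (8) is trivial if $u$ or $v$ lies in $S$, or if $G_V(u,v)=0$. Otherwise take a current $\mathbf n_1$ on $V$ with sources $u,v$, and an independent sourceless current $\mathbf n_2$ on $V\setminus S$. By the switching lemma, the left side of (8) equals $G_V(u,v)$ times the probability that $\mathbf n_1+\mathbf n_2$ does not connect $u$ to $v$ within $V\setminus S$.

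On that event $\mathbf n_1$ connects $u$ to some $w\in S$. The probability of connecting $u$ to $w$ only increases if an independent sourceless current on $V$ is added to $\mathbf n_1$. By switching it then equals $G_V(u,w)G_V(w,v)/G_V(u,v)$. Summing over $w$ proves (8).

For (9), represent the fields by bonds to a ghost site. Switching writes $\langle s_u;s_v\rangle_h$ as the normalized weight of pairs of currents, with source sets $\{u,v\}$ and $\emptyset$, in which $u$ is not connected to the ghost. Fix the set $S$ of sites connected to the ghost, and sum over the currents outside it. This gives

$$\langle s_u;s_v\rangle_h=\mathbb E\big[G_{V\setminus S}(u,v)\big],$$

where $S$ is now the ghost cluster of two independent sourceless currents. Switching also gives $\mathbb P(w\in S)=\langle s_w\rangle_h^2$. Now apply (8). ∎

**Interaction of two sets.** Let $\Lambda$ be a finite subgraph of the square lattice with coupling $K^*$, and let $A,B$ be any disjoint sets of its sites. Write $Z^{+\pm}$ for the partition function with $s=+1$ on $A$ and $s=\pm1$ on $B$. Put

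$$\Phi_\Lambda(A,B)=\ln\frac{Z^{++}}{Z^{+-}},\qquad I=\sum_{u\in A,\,v\in B}G_\Lambda(u,v).$$

**Proposition 6.** *For all $\Lambda$, $A$ and $B$,*

$$\frac{I}{16\mu^3}\le\Phi_\Lambda(A,B)\le40\,I.$$

*Proof.* For the upper bound, give the frozen spins real values $t_1$ on $A$ and $t_2$ on $B$, ignoring the bonds inside $A$ or inside $B$. The logarithm $\psi(t_1,t_2)$ of the partition function is even under $(t_1,t_2)\to(-t_1,-t_2)$. Hence

$$\Phi_\Lambda=\tfrac12\iint_{[-1,1]^2}\partial_1\partial_2\psi.$$

Let $N$ be the number of bonds between $A$ and $B$. By (6),

$$\partial_1\partial_2\psi\le K^*N+K^{*2}\sum G_\Lambda(w,z).$$

The sum is over bonds $uw$ and $vz$ with $u\in A$, $v\in B$ and $w,z\notin A\cup B$.

Put $t=\tanh K^*$. Griffiths' inequalities give $G_\Lambda(u,v)\ge t^2G_\Lambda(w,z)$, and $G_\Lambda(u,v)\ge t$ if $uv$ is a bond. Each pair $u,v$ occurs at most 16 times in the sum, and $K^*/t<1.07$. Thus

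$$\Phi_\Lambda\le\big[2K^*/t+32(K^*/t)^2\big]I\le40I.$$

For the lower bound, leave all spins free and apply fields $h_1$ on $A$ and $h_2$ on $B$. Let $\phi(h_1,h_2)$ be the logarithm of the partition function. Then $\phi(h,h)-\phi(h,-h)\to\Phi_\Lambda$ as $h\to\infty$. The mixed derivative of $\phi$ is even and nonnegative. So, for every $h>0$,

$$\Phi_\Lambda=\tfrac12\iint_{\mathbb R^2}\partial_1\partial_2\phi\ \ge\iint_{[0,h]^2}\ \sum_{u\in A,\,v\in B}\langle s_u;s_v\rangle\,dh_1\,dh_2.\tag{10}$$

Put $g_A(w)=\sum_{u\in A}G_\Lambda(u,w)$, and define $g_B$ likewise. On the square $[0,h]^2$, integration of (6) gives $0\le\langle s_w\rangle\le h(g_A(w)+g_B(w))$. By (9), the last integrand in (10) is at least

$$I-2h^2\sum_w\big(g_A^3g_B+g_Ag_B^3\big)(w).$$

Hölder's inequality applied to $G_\Lambda=G_\Lambda^{2/3}G_\Lambda^{1/3}$ gives

$$g_A(w)^3\le\mu^2\sum_{u\in A}G_\Lambda(u,w)^2.$$

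Griffiths' inequality gives $G_\Lambda(u,w)G_\Lambda(w,v)\le G_\Lambda(u,v)$. Together these yield

$$\sum_wg_A^3g_B\le\mu^2\sum_{u\in A,\,v\in B}G_\Lambda(u,v)\sum_wG_\Lambda(u,w)\le\mu^3I.$$

The same holds with $A$ and $B$ exchanged. The integrand is therefore at least $(1-4h^2\mu^3)I$. Choosing $h^2=1/(8\mu^3)$ finishes the proof. ∎

**Duality.** A segment with rigid ends is a planar graph. Its high temperature expansion gives the Kramers–Wannier identity

$$F(i,j)=\ln\big(Z^*/Z^*_{\rm tw}\big).\tag{11}$$

Here $Z^*$ is the dual partition function at coupling $K^*$. In $Z^*_{\rm tw}$, the dual bonds crossing a fixed path between the two ends have their signs reversed. Deleting a dual bond makes the original bond rigid, and so decreases $F$.

For a strip, (11) reads

$$F(i,j)=\Phi_\Lambda(A\cap\Lambda,B\cap\Lambda),\qquad\Lambda=\{i\le x<j\}\times\mathbb Z,\tag{12}$$

where $A,B$ are the walls. Indeed, bonds of $\Lambda$ inside $A$ or inside $B$ cross absent or dangling bonds, which never occur in the expansion. Only finitely many other bonds remain. Proposition 6 therefore applies after truncating $\Lambda$ vertically and removing the truncation.

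For a profile $D$, put $H(x)=\min(D(x),D(x+1))$. Then $A=\{y\ge H(x)\}$ and $B=\{y\le0\}$. In a tube, the faces between columns $x$ and $x+1$ are the squares $(x,y)$ with $1\le y<H(x)$, and one closing face $f_x$. The face $f_x$ is adjacent to both $(x,1)$ and $(x,H(x)-1)$. We reverse the signs of the bonds from $f_x$ to $(x,1)$.

**Proof of Theorem 1.** By (12), Proposition 6 and (7), every segment of a strip satisfies

$$F(i,j)\le40\sum_{x=i}^{j-1}\ \sum_{y\ge H(x)}\ \sum_{y'\le0}g(y-y')\le C\sum_{x=i}^{j}e^{-\tau D(x)}.\tag{13}$$

A tube has more ferromagnetic bonds than the strip, so (13) holds for tubes too.

For the lower bound take $\Lambda=\{0\le x<L\}\times\mathbb Z$. In $I$, keep only the sites $u_x=(x,H(x))$ of $A$ and the row $y=0$ of $B$. Apply (8) in the plane, as a limit of finite boxes, with $S$ the two columns $x=-1$ and $x=L$. Summing over the whole row $y=0$ gives

$$I\ge\sum_{x<L}g(H(x))-\sum_{w=(w_1,w_2)\in S}g(w_2)\sum_{x<L}G(u_x-w)\ge\sum_{x<L}e^{-\tau D(x)}-2\chi^2.$$

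Proposition 6 now gives (2).

The function $\tau(T)$ decreases from $\infty$ to $0$ on $(0,T_2)$. Above $T_2$, a strip is disordered by Griffiths' comparison with the plane. This proves $\tau(T_C)=\alpha$. With $z=e^{2K}$ the equation becomes $z(z-1)/(z+1)=e^\alpha$, whose solution is (3).

It remains to show that a tube is disordered when $0<\tau<\alpha$. Choose $\epsilon>0$ with $\tau+\epsilon<\alpha$, and then $r$ with $G(0,r)>e^{-(\tau+\epsilon)r}$. The same inequality holds in a sufficiently large finite box. We chain translates of this box by Griffiths' inequality, and cover the bounded remaining distances by single paths. This produces $R$ and $c'>0$, depending on $\epsilon$ and $T$, with the following property. In a rectangle with $R$ columns and rows $1,\dots,n-1$, the two ends of any column have correlation at least $c'e^{-(\tau+\epsilon)n}$.

Divide the dual columns of the tube into blocks of $R$. In each block let $n$ be the minimum of $H$, attained at $x$. Keep only the bonds of the rectangle with rows $1,\dots,n-1$, and the two bonds joining $f_x$ to the ends of its column. Exactly one of these two bonds is reversed. The blocks are now independent. If $G'$ is the correlation of the two ends in the rectangle, the block contributes to (11) the amount

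$$\ln\frac{1+t^2G'}{1-t^2G'}\ge2t^2c'e^{-(\tau+\epsilon)n}.$$

It follows that $-\ln m\ge(2t^2c'/R)\sum_xe^{-(\tau+\epsilon)D(x)}=\infty$. ∎

**Proof of Theorem 2.** Sufficiency follows from (12), the upper bound of Proposition 6, and $G_\Lambda\le G$.

For necessity, let $A_L,B_L$ be the parts of the walls with $0\le x<L$. Let $\Lambda'$ be the half plane $x<L$, understood as a limit of finite boxes. Delete the bonds joining column $-1$ to the unfrozen sites of column $0$. Their number $k$ is finite and independent of $L$, and deleting them changes $\Phi_{\Lambda'}(A_L,B_L)$ by at most $2kK^*$.

The partition functions now factorize. One factor gives $F(0,L)$. The other is the interaction of $A_1$ and $B_1$ through the half plane $x<0$. Since $A_1$ lies above $B_1$ in a single column, Proposition 6 bounds it by $40\sum_{n\ge1}ne^{-\tau n}$. The lower bound of that proposition then gives

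$$F(0,L)\ge\frac1{16\mu^3}\sum_{u\in A_L,\,v\in B_L}G_{\Lambda'}(u,v)-2kK^*-C.$$

As $L\to\infty$, the sum increases to $\sum_{u\in A,\,v\in B}G(u-v)$. ∎

**Cutting at a flat place.** The sharper estimate (5) rests on the approximate additivity of $F$.

**Lemma 7.** *In a strip or tube of profile $D$, let $i<j<k$. Suppose that $D(x)=n$ for all $x\in[i,k]$ with $|x-j|\le n$. Then*

$$0\le F(i,k)-F(i,j)-F(j,k)\le Ce^{-\tau n/5}.$$

*Proof.* Give the coupling $\lambda K^*$ to the dual bonds crossing column $j$. There are at most $n$ of them. As $\lambda$ goes from 0 to 1, $F$ increases from $F(i,j)+F(j,k)$ to $F(i,k)$. By (11),

$$\frac{dF}{d\lambda}=K^*\sum_{uv}\big(\langle s_us_v\rangle-\langle s_us_v\rangle_{\rm tw}\big),$$

where $u=(j-1,y)$ and $v=(j,y)$. This is bounded for $n<8$, so assume $n\ge8$.

Fix one such bond and put $r=\lfloor n/4\rfloor$. Let $Q$ be the set of unfrozen dual sites within sup-distance $r$ of $v$. Call the sites at distance exactly $r$ its rim. Condition on all spins outside $Q$.

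In a strip, $Q$ touches at most one wall. By a global spin flip, that wall is positive in both ensembles. In a tube, $Q$ is a rectangle that does not wind around. Flipping its rows on one side of the reversed bonds restores all signs inside $Q$ and leaves $s_us_v$ unchanged. In both cases, the two conditional measures are the same ferromagnet on $Q$, except for the fields on the rim. The rim has at most $8r$ sites, and the fields differ by at most $4K^*$ at each.

Both functions $s_u+s_v\pm s_us_v$ are increasing. For a rim site $w$ and arbitrary fields, FKG and (6) therefore give

$$|\langle s_us_v;s_w\rangle|\le\langle s_u;s_w\rangle+\langle s_v;s_w\rangle\le2e^{-\tau(r-1)}.$$

Interpolating between the two sets of rim fields shows that $dF/d\lambda\le Cn^2e^{-\tau n/4}$. Integration over $\lambda$ proves the lemma. ∎

**Proof of Theorem 3.** Apply Lemma 7 to $N$ consecutive segments of constant width $n$ and length $\ell$. Dividing by $N$ and letting $N\to\infty$ gives

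$$\ell\Delta_n-Ce^{-\tau n/5}\le F(0,\ell)\le\ell\Delta_n.\tag{14}$$

In each plateau $[i,j]$ of width $n$ with $j-i>2n$, call $[i+n,j-n]$ the core. Cut $[0,L]$ at both ends of every core. By Lemma 7 and (14), the two cuts and the replacement of $F(\text{core})$ by its length times $\Delta_n$ cost at most $Ce^{-\tau n/5}$.

The remaining segments contain at most $2n+2$ columns from each plateau of width $n$. By (13), their total contribution to $F$ is at most $C\sum_P(D(P)+1)e^{-\tau D(P)}$. The same bound holds for their contribution to $\sum_x\Delta_{D(x)}$, because (13) implies $\Delta_n\le Ce^{-\tau n}$. This proves (5). A nondecreasing profile has at most one plateau of each width, and the last assertion follows from (4). ∎

**The gaps.** Formula (4) is known. We recall its derivation because we need it locally uniformly in $T$.

In the basis of the high temperature expansion, the transfer matrix has positive entries within each spin flip sector. So do the even and odd combinations of the two rigid columns. By the Perron–Frobenius theorem, $\Delta_n$ is the logarithm of the ratio of the top eigenvalues of the two sectors.

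For the tube, let $\cosh\gamma(\varphi)=\cosh\tau+1-\cos\varphi$ with $\gamma>0$. Kaufman's spectrum [2] gives

$$\Delta_n=\frac12\sum_{k=0}^{n-1}\Big[\gamma\Big(\frac{(2k+1)\pi}{n}\Big)-\gamma\Big(\frac{2k\pi}{n}\Big)\Big]=\frac1{2\pi}\int_{-\pi}^{\pi}\ln\coth\frac{n\gamma(\varphi)}2\,d\varphi.$$

The second form, which appears in [19], follows by inserting Onsager's identity

$$\gamma(\varphi')=\frac1{2\pi}\int_{-\pi}^\pi\ln\big[2\cosh\gamma(\varphi)-2\cos\varphi'\big]\,d\varphi$$

and taking the product over $k$. Since $\gamma(\varphi)=\tau+\varphi^2/(2\sinh\tau)+O(\varphi^4)$, Laplace's method gives (4).

For the strip, $\Delta_n$ is the least one-fermion energy $\gamma_k$ [3,4]. In Kaufman's representation, $e^{\pm\gamma_k/2}$ are the singular values of the $2n\times2n$ matrix $M=e^{K^*P_1}e^{KP_2}$. Here $P_1$ exchanges the indices $2j-1$ and $2j$. The matrix $P_2$ exchanges $2j$ and $2j+1$, and vanishes on the two end indices.

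The numbers $\sinh(\gamma_k/2)$ are thus the singular values of the odd-to-even block of $\frac12(M-(M^{\mathsf T})^{-1})$. This block is bidiagonal. Its diagonal entries are $d_1=\sinh K^*$ and $d_2=\dots=d_n=d=\sinh K^*\cosh K$, and its superdiagonal entries equal $de^\tau$. Its inverse has entries $d_i^{-1}(-e^\tau)^{j-i}$ for $j\ge i$. Dropping the restriction $j\ge i$ changes the norm by $O(1)$ and leaves a matrix of rank one. Summing two geometric series gives

$$\frac1{\sinh(\Delta_n/2)}=\frac{e^{\tau n}}{\sinh2K^*\sinh\tau}+O(1),$$

which implies (4).

**Proof of Corollary 4.** Put $\epsilon=\tau-\alpha$, which is comparable to $T_C-T$. By (4) and (5), uniformly for $T\le T_C$ near $T_C$,

$$-\ln m=\rho\,\omega(T)\sum_{n\ge3}n^{-\theta}e^{-\epsilon n}\big(1+O(1/n)\big)+O(1).$$

For $\theta>1$ the sum converges at $\epsilon=0$. For $\theta=1$ it equals $\ln(1/\epsilon)+O(1)$. For $\theta<1$ it is asymptotic to $\Gamma(1-\theta)\epsilon^{\theta-1}$. Since $\omega(T)=\omega(T_C)+O(\epsilon)$, this proves (a)–(c).

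Now let $\theta=0$ and $T=T_C$. Then (5) gives $W(0,L)=L^{-\eta+o(1)}$ with $\eta=\rho_C/\alpha$. Measure $h$ in units of $T$, take $L=\lceil1/h\rceil$, and let $\sigma_0$ be the rigid first column. Fix column $L$ to be positive and integrate (6) in the field. Griffiths' inequalities then give

$$m(h)\le W(0,L)+h\sum_{x<L}D(x)W(0,x)=h^{\min(1,\eta)+o(1)},$$

with the convention $W(0,0)=1$.

For the lower bound, consider the free system $x<L$. A positive column $L$ acts on it as a field $K$ on sites of column $L-1$. Integrating (6) in that field shows that some site $v$ of column $L-1$ satisfies

$$\langle\sigma_0\sigma_v\rangle\ge\frac{W(0,L)}{K\,D(L-1)}.$$

With at least this probability, the zero field random cluster $\mathcal C$ of $\sigma_0$ has $L$ or more sites. A field stochastically increases the open bonds, so $m(h)\ge\mathbb E_0\tanh(h|\mathcal C|)\ge h^{\eta+o(1)}$. Also $m(h)\ge\tanh h$. The two bounds give the stated value of $\delta$. ∎

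## 3. Concluding remarks

We have shown that: (a) the threshold for order in a nanostrip is the convergence of $\sum_xe^{-\tau D(x)}$, which no constant width achieves; (b) for $\alpha>0$, tubes and strips of the same profile share the transition temperature (3), although the tube can be magnetized at $T_C$ when the strip is not; (c) every $\beta>0$ and every $1/\delta\in(0,1]$ occurs as a true critical exponent for a suitable profile. The last point covers the whole range in which [7] found effective exponents.

Equations (4) and (14) also indicate why finite samples appear ordered. For the tube with $D=8$ at the temperature $1.05$ reported in [7], the leading term of (4) gives a correlation length close to $10^6$ lattice spacings. This is far beyond the simulated lengths.

Two questions remain open. For tubes with so many steps that the error in (5) diverges, we have found $T_C$ but no complete criterion for order at $T_C$. When $\alpha=0$, our constants degenerate as $T\to T_2$, so the singularity of $m$ is not determined. That case includes the parabolic shapes of [20].
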